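\documentclass{article}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\p}{\mathbf P}
\newcommand{\pn}{\mathbf P^n}
\newcommand{\Ol}{{\mathcal O}}
\newcommand{\f}{\varphi}
\newcommand{\NE}{\overline{NE}}
\newcommand{\fine}{\hfill$\Box$\medskip}

\begin{document}

\title{A short proof of vector bundle adjunction\\ in arbitrary characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof, valid in every characteristic, of Andreatta's
classification of the ample vector bundles $E$ of rank at least $n-1$ on a smooth
projective $n$-fold $X$ for which $K_X+\det E$ is not nef. The cone theorem reduces
the problem to the case of line bundles, apart from one numerical possibility.
That possibility is settled by computing an Euler characteristic.
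\end{abstract}

\section{Introduction}

Throughout, $k$ is an algebraically closed field of any characteristic and $X$ is an
$n$-dimensional smooth projective variety over $k$, with canonical bundle $K_X$.

Adjunction theory asks how much positivity must be added to $K_X$ to make it nef.
For line bundles we have the first of the following two results of Kachi and Koll\'ar.

\medskip\noindent
{\bf Theorem KK} (see \cite{KK}, Theorem 1 and Corollary 3).
{\it Let $n\geq2$.
\begin{itemize}
\item[i)] If $H$ is an ample line bundle and $K_X+(n-1)H$ is not nef, then $(X,H)$ is
$(\pn,\Ol(1))$, a quadric in $\p^{n+1}$ with $\Ol(1)$, the projectivization of a rank
$n$ bundle over a smooth curve with its tautological bundle, or $(\p^2,\Ol(2))$.
\item[ii)] If $K_X$ is not nef, $-K_X\cdot\Gamma\geq n+1$ for all rational curves
$\Gamma\subset X$, and $(-K_X)^n\geq(n+1)^n$, then $X\cong\pn$.
\end{itemize}}

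\noindent
(The pair $(\p^2,\Ol(2))$ is missing from the printed list in \cite{KK}. The proof
there is for $n\geq3$; for surfaces one uses the description of extremal rays in
\cite{Ko}, III.2.)

Andreatta extended part i) to vector bundles. The purpose of this note is to give a
simpler proof of his theorem.

\begin{theorem}[\cite{An}, \S1, Theorem 2]\label{main}
Suppose that $E$ is an ample vector bundle of rank $r$ on $X$ and that $K_X+\det E$
is not nef.
\begin{itemize}
\item[i)] If $r\geq n$, then $(X,E)\cong(\pn,\Ol(1)^{\oplus n})$.
\item[ii)] If $r=n-1$, then one of the following holds:
\begin{itemize}
\item[a)] $(X,E)\cong(\pn,\Ol(2)\oplus\Ol(1)^{\oplus(n-2)})$;
\item[b)] $(X,E)\cong(\pn,\Ol(1)^{\oplus(n-1)})$;
\item[c)] $X$ is a quadric in $\p^{n+1}$ and $E\cong\Ol(1)^{\oplus(n-1)}$;
\item[d)] $\f:X\to A$ is the projectivization of a rank $n$ bundle on a smooth curve
$A$, and $E\cong\f^*\f_*(E(-1))\otimes\Ol(1)$.
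\end{itemize}
\end{itemize}
\end{theorem}

Over the complex numbers this is due to Ye and Zhang \cite{YZ}; see \cite{Oh} for
later developments. The hard case in positive characteristic is that of a rational
curve $C$ with $-K_X\cdot C=n+1$ and $\det E\cdot C=n-1$, since for $n$ odd no line
bundle of degree one on $C$ is in sight. In \cite{An} it is treated, following
\cite{AW}, by lifting the curves to $\p(E)$ and forming their rationally connected
fibration. A general fibre is identified with $\pn$ by means of its normalization,
its conductor and Lemma 8 of \cite{KK}. The resulting cover $\pn\to X$ is shown to be
separable by Kebekus' theorem on singular rational curves \cite{Ke}, and Lazarsfeld's
theorem on images of $\pn$ concludes. We replace this chain of arguments by one identity.

\begin{proposition}\label{volume}
Let $n\geq2$, let $E$ be an ample vector bundle of rank $n-1$ on $X$, and let $C$ be a
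rational curve with $-K_X\cdot C=n+1$ and $\det E\cdot C=n-1$. Then $X$ has Picard
number one and
$$\frac{(-K_X)^n}{(n+1)^n}=\sum_{i=0}^{n-1}(-1)^i\chi(X,\Lambda^iE^\vee).$$
\end{proposition}

The left hand side is positive and the right hand side is an integer, which gives the
inequality needed in Theorem KK ii). The other cases become shorter too. In \cite{An}
the proof of Theorem KK i) is run again with a line bundle which need not be ample. We
make that line bundle ample without changing its degree on $C$, so that only the
statement is needed.

In the last section we comment on the origin of these ideas. We also show that Theorem
KK ii) can be avoided, so that Theorem \ref{main} rests only on its line bundle case and
on textbook results.

\section{Proofs}

Our reference for rational curves is \cite{Ko}. An ample bundle on $\p^1$ is a sum of
line bundles of positive degree. Hence, for $E$ ample of rank $r$,
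\begin{equation}\label{degree}
\det E\cdot\Gamma\geq r\quad\text{for every rational curve }\Gamma\subset X.
\end{equation}
On the normalization of $\Gamma$, the splitting type of $E$ is $(1,\dots,1)$ if the degree
is $r$, and $(2,1,\dots,1)$ if it is $r+1$.

\begin{lemma}\label{cone}
Let $\pi:U\to M$ be a $\p^1$-bundle over a variety, with a section $\sigma\subset U$,
and let $u:U\to Y$ be a morphism which maps $\sigma$ to a point. Regard
$P=\Ol_U(-\sigma)|_\sigma$ as a line bundle on $M$ and put $L=\Ol_U(\sigma)\otimes\pi^*P$.
If $F$ is a rank $s$ bundle on $Y$ and $u^*F$ has type $(a,\dots,a)$ on all fibres of
$\pi$, then $u^*F\cong(L^a)^{\oplus s}$.
\end{lemma}

\noindent{\bf Proof.}
The bundle $u^*F\otimes L^{-a}$ is trivial on the fibres of $\pi$. By cohomology and base
change it is the pull back of a bundle on $M$, namely of its own restriction to $\sigma$.
Both $u^*F$ and $L$ are trivial on $\sigma$.
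\fine

\noindent{\bf Proof} (of Proposition \ref{volume}).
We first recall Mori's construction of the family of curves through a point. Let $V$ be a
component, containing $C$, of the normalized space of rational curves on $X$. By
(\ref{degree}) the curve $C$ has minimal degree with respect to $\det E$, so it cannot
break and $V$ is projective. Moreover $\dim V\geq-K_X\cdot C+n-3=2n-2$, and the universal
family is a $\p^1$-bundle over $V$ (\cite{Ko}, II.1.2 and II.2.11--15). Fix $x\in C$ and let
$M$ be the normalization of a component of the fibre over $x$ of the evaluation map. Then
$\dim M\geq n-1$ and $M\to V$ is finite. Pulling back the universal family we get a
$\p^1$-bundle $\pi:U\to M$, a tautological section $\sigma$ and a morphism $u:U\to X$
with $u(\sigma)=x$. By bend and break (\cite{Ko}, II.5.5) only finitely many curves of $V$
pass through two distinct points, so $u$ has finite fibres over $X\setminus\{x\}$. As
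$\dim U\geq n$, the map $u$ is surjective and generically finite, say of degree $\delta$.

On the fibres of $\pi$ the bundle $u^*E$ has type $(1,\dots,1)$. Lemma \ref{cone} gives
\begin{equation}\label{split}
u^*E\cong L^{\oplus(n-1)},\qquad u^*D\cong L^{D\cdot C}\quad\text{for every line bundle $D$ on $X$.}
\end{equation}
Since $u$ is proper and surjective, $D\cdot C=0$ forces $D$ to be numerically trivial. Thus
the Picard number is one.

Put $h=-K_X/(n+1)$ and $\lambda=c_1(L)$. By (\ref{split}) we have $u^*h=\lambda$ and
\begin{align*}
u^*\sum_i(-1)^i\,\mathrm{ch}(\Lambda^iE^\vee)&=(1-e^{-\lambda})^{n-1}
   =\lambda^{n-1}-\tfrac{n-1}{2}\,\lambda^n,\\
u^*\mathrm{td}(X)&=1+\tfrac{n+1}{2}\,\lambda+(\text{terms of degree}\geq2).
\end{align*}
The Hirzebruch--Riemann--Roch theorem on $X$ (\cite{Fu}, Corollary 15.2.1) and the
projection formula now give
$$\delta\sum_i(-1)^i\chi(X,\Lambda^iE^\vee)
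=\Big(\frac{n+1}{2}-\frac{n-1}{2}\Big)\lambda^n=\lambda^n=\delta\,h^n.$$
Dividing by $\delta$ we obtain the formula.
\fine

To identify $E$ we need some known facts on uniform bundles (compare \cite{Sa} and
\cite{OSS}, I.3.2). We include the usual arguments, to show that the characteristic
plays no role.

\begin{lemma}\label{uniform}
{\rm i)} A vector bundle $F$ on $\p^m$, or on a smooth quadric $Q$ of dimension $m\geq3$,
which is trivial on all lines is trivial.

{\rm ii)} A bundle $F$ of rank $n-1$ on $\pn$ which has type $(2,1,\dots,1)$ on all lines is
$\Ol(2)\oplus\Ol(1)^{\oplus(n-2)}$.
\end{lemma}

\noindent{\bf Proof.}
i) Let $B$ be either $\p^m$, viewed as a cone with any point as vertex, or a tangent
hyperplane section of $Q$, which is a normal cone. The blow-up $u:U\to B$ of the vertex is
as in Lemma \ref{cone} and $u_*\Ol_U=\Ol_B$. So $F|_B=u_*u^*(F|_B)$ is trivial.

In the case of $Q$, the cone $B$ is a hypersurface in $\p^m$ with $m\geq3$, so
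$H^1(B,\Ol(t))=0$ and $H^1(Q,F(t-1))\to H^1(Q,F(t))$ is onto for all $t$. These groups vanish
for $t\ll0$, hence for all $t$. The trivialization on $B$ therefore extends to a map
$\Ol_Q^{\oplus s}\to F$. Its determinant has no zero on the ample divisor $B$, hence no zero
at all.

ii) Let $p$ and $q$ be the projections of the variety of pairs (point, line through it) to
$\pn$ and to the Grassmannian. By base change $S=q^*q_*p^*(F(-2))$ is a line subbundle of
$p^*(F(-2))$. On a fibre of $p$ it defines a morphism $\p^{n-1}\to\p^{n-2}$, which must be
constant. So $S$ descends to a line subbundle $S_0\subset F(-2)$. On each line $S_0$ is
trivial and the quotient has type $(-1,\dots,-1)$. By i), $F(-2)$ is an extension of
$\Ol(-1)^{\oplus(n-2)}$ by $\Ol$, and it splits because $H^1(\pn,\Ol(1))=0$.
\fine

\noindent{\bf Proof} (of Theorem \ref{main}).
If $n=1$, then $\deg K_X+\deg E<0$ gives $(\p^1,\Ol(1))$. Let $n\geq2$ and $r\geq n-1$.
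By the cone theorem (\cite{Ko}, III.1.2), $\NE(X)$ is the sum of its part where
$K_X+\det E\geq0$ and of finitely many rays, spanned by rational curves of anticanonical
degree at most $n+1$. Discard the superfluous rays. At least one remains, because
$K_X+\det E$ is not nef. Let $C$ be its rational curve and $W$ the sum of all the other
terms, so that
$$\NE(X)=W+\mathbf R_{\geq0}[C],\qquad [C]\notin W.$$
In particular $(K_X+\det E)\cdot C<0$. Setting $d=\det E\cdot C$ and $\ell=-K_X\cdot C$,
we have
\begin{equation}\label{chain}
n-1\leq r\leq d<\ell\leq n+1.
\end{equation}

{\it Step 1. There is a line bundle $D$ with $D\cdot C=1$.}
If $\ell-d=1$, take $D=-(K_X+\det E)$. Otherwise $r=d=n-1$ and $\ell=n+1$, and Proposition
\ref{volume} applies. As the Picard number is one, $-K_X\equiv\frac{n+1}{n-1}\det E$. Thus
$-K_X$ is ample, and by (\ref{degree}) it has degree at least $n+1$ on every rational curve.
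The number $(-K_X)^n/(n+1)^n$ is a positive integer, so $X\cong\pn$ by Theorem KK ii). Take
$D=\Ol(1)$.

\smallskip
{\it Step 2. There is an ample line bundle $H$ with $H\cdot C=1$ such that every curve of
$H$-degree one is numerically equivalent to $C$.}
The slice $W_1=\{w\in W:\det E\cdot w=1\}$ is compact and convex (possibly empty), and it is
disjoint from the line $\mathbf R[C]$. Hence some linear form vanishes on $C$ and is positive
on $W_1$. Positivity on $W_1$ is an open condition and $C^\perp$ is a rational subspace, so
we may take this form to be a line bundle $N$. It is nef, and it vanishes on $\NE(X)$ only
along the ray of $C$. For $m\gg0$ the bundle $D+mN$ is positive on $W_1$ and on $C$, so it is
ample by Kleiman's criterion. Put $H=(D+mN)+N$. Then $H$ is ample and $H\cdot C=1$. If
$\Gamma$ is a curve with $H\cdot\Gamma=1$, then $N\cdot\Gamma=0$, and so $\Gamma\equiv C$.

\smallskip
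{\it Step 3. Conclusion.}
By (\ref{chain}) we have $(K_X+(n-1)H)\cdot C<0$, so Theorem KK i) applies. Step 2 excludes
$(\p^2,\Ol(2))$, and also the quadric surface with $\Ol(1)$, whose two rulings are not
numerically equivalent. Thus $X$ is $\pn$, a quadric of dimension at least three, or a
projective bundle $\f:X\to A$ over a curve, and $H=\Ol(1)$. All lines (in the last case, all
lines in the fibres of $\f$) are numerically equivalent to $C$.

If $X=\pn$, then $(r,d)$ is $(n,n)$, $(n-1,n)$ or $(n-1,n-1)$. Lemma \ref{uniform}, applied to
$E(-1)$ when $d=r$ and to $E$ when $d=r+1$, gives i), a) and b) respectively.

In the other two cases $\ell=n$, so $r=d=n-1$ and $E(-1)$ is trivial on lines. On the quadric,
Lemma \ref{uniform} gives c). On the projective bundle it shows that $E(-1)$ is trivial on
every fibre. By base change $\f^*\f_*(E(-1))\to E(-1)$ is then an isomorphism, which is d).
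\fine

\section{Comments and remarks}

The proof of Theorem \ref{main} is complete, and nothing in this section is used in it.

The alternating sum in Proposition \ref{volume} equals $1-g$, where
$2g-2=(K_X+c_1(E))\cdot c_{n-1}(E)$. This $g$ is the curve genus of $(X,E)$, whose
integrality is well known (see for instance \cite{FI}). Kachi and Koll\'ar use the genus of a
complete intersection curve in a similar way, to show that $H^n\geq2$ in their quadric case.
What we add is that, by (\ref{split}), the curve genus of $E$ computes the anticanonical
volume. Lemma \ref{cone} is the classical argument for bundles trivial on the lines through a
point (\cite{OSS}, I.3.2). Adding a multiple of a supporting divisor, as in Step 2, is a
standard device of Mori theory.

\medskip
Theorem KK ii) is obtained in \cite{KK} by extending to $\mathbf Q$-divisors their Lemma 8,
the lemma which \cite{An} applies on $\p(E)$. We used it only to find $D$ in Step 1. Here is
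a direct construction of $D$ from the inequality $h^n\geq1$. Like the argument of \cite{KK},
it fibres the blow-up of a point over the exceptional divisor. We keep the notation of the
proof of Proposition \ref{volume}.

The bundle $P$ is ample by Nakai's criterion. Indeed $L$ is trivial on $\sigma$, so for a
$j$-dimensional subvariety $M'\subset M$ we have $P^j\cdot M'=L^{j+1}\cdot\pi^{-1}(M')$. This
is positive because $u$ is generically finite on $\pi^{-1}(M')$.

Let $b:X'\to X$ be the blow-up of $x$, with exceptional divisor $G\cong\p^{n-1}$, and let
$U'\subset U\times_XX'$ be the blow-up of the ideal $\mathfrak m_x\Ol_U\subset\Ol_U(-\sigma)$.
On $U'$, omitting pull backs from the notation, $\Delta=G-\sigma$ is an effective Cartier
divisor and $h-\sigma\equiv P$. As $\dim M=n-1$ we have $P^n=0$, and therefore
$$0\geq\delta(1-h^n)=P^n-(h-G)^n=\sum_{i=0}^{n-1}\Delta\cdot P^i\cdot(h-G)^{n-1-i}.$$
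The map $U\to M\times X$ is finite, so $\Delta$ is finite over $M\times G$. On $\Delta$ the
classes $P$ and $h-G$ are pulled back from ample classes on the two factors. Hence all terms
of the sum are nonnegative, and one is positive if $\Delta\neq0$. It follows that $\Delta=0$,
that is, $\mathfrak m_x\Ol_U=\Ol_U(-\sigma)$. So $u$ lifts to $u':U\to X'$ with
$u'^*G=\sigma$. This lift is finite: a contracted curve would lie in $\sigma$, where
$-u'^*G=P$ is ample.

The divisor $T=-b^*K_X-(n+1)G$ pulls back under $u'$ to $\pi^*P^{n+1}$. Taking norms of
sections we see that $T$ is semiample. It defines $\psi:X'\to Z$ with $Z$ normal of dimension
$n-1$ and $\psi_*\Ol_{X'}=\Ol_Z$, and $\psi$ is finite on $G$. The generic fibre $\Phi$ of
$\psi$ is a regular projective curve over $k(Z)$ with $H^0(\Ol_\Phi)=k(Z)$. Since
$K_{X'}=-T-2G$, we have
$$-2\deg(G|_\Phi)=\deg\omega_\Phi=2h^1(\Ol_\Phi)-2\geq-2.$$
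Thus $G\to Z$ has degree one, and $Z\cong\p^{n-1}$. The line bundle
$\psi^*\Ol(1)\otimes\Ol(G)$ is trivial on $G$, so it is of the form $b^*D$. It has degree one
on the fibres of $\pi$, that is, $D\cdot C=1$.

\medskip
The paper \cite{An} also contains a statement over $\mathbf C$, independent of Theorem
\ref{main}, on surjections $\f:X\to Y$ with $\dim Y<n$ (\S1, Theorem 1). Its first part follows
at once from the theorem of \cite{AW} that an ample locally free subsheaf $E\subset TX$ forces
$X=\pn$ and $E=T\pn$ or $\Ol(1)^{\oplus r}$. Indeed $T_{X/Y}\subset TX$, and a morphism from
$\pn$ to a projective variety of smaller dimension is constant. In its second part, on smooth
$\f$ and $\f$-ample $E\subset T_{X/Y}$, the word scroll has to be understood \'etale locally
on $Y$, since a Severi--Brauer scheme with nonzero Brauer class satisfies the hypothesis with
$E=T_{X/Y}$.

\end{document}
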